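\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath, amssymb, amsthm, mathrsfs, tikz}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks]{hyperref}

\title{A Short Proof of the Excision of Skein Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Sk}{\mathbf{Sk}}
\newcommand{\Ribbon}{\mathbf{Ribbon}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\eval}{\operatorname{eval}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Cooke's theorem that skein categories satisfy excision, for any ribbon category over any commutative ring. The proof is the subdivision argument of the Seifert--van Kampen theorem. It applies because, after one fixed tilt of the time coordinate, every time slice of every ribbon diagram misses some parallel copy of the gluing curve. No general position argument for isotopies, list of moves, coend or duality is needed.
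\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A skein algebra of an oriented surface \(\Sigma\) is spanned by links in \(\Sigma \times [0,1]\), subject to relations which can be checked inside a ball. The Kauffman bracket is the best known example, and every \(k\)-linear ribbon category \(\V\) supplies such a system of relations. Allowing the links to have ends leads to the skein category \(\Sk(\Sigma) = \Sk_{\V}(\Sigma)\) of Walker \cite{Wal06} and Johnson-Freyd \cite[Section~9]{JF15}, in which
\begin{enumerate}
    \item an object is a finite configuration of framed points of \(\Sigma\) with colours in \(\V\);
    \item a morphism is a linear combination of coloured ribbon graphs in \(\Sigma \times [0,1]\), modulo isotopy and the relations of \(\V\) inside cubes.
\end{enumerate}
We recall the details in Section~\ref{sec:skein}.

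The purpose of this paper is to give a short proof of the following theorem of Cooke \cite[Theorem~1]{Coo19}.\footnote{This is Theorem~\ref{thm:excision} below.}

\begin{theorem}
\label{thm:introexcision}
Suppose that a \(1\)-manifold \(C\) has a thickened right embedding into the boundary of a surface \(M\) and a thickened left embedding into the boundary of a surface \(N\), and put \(A = C \times [0,1]\). Then the gluing functor
\[
F: \Sk(M) \underset{\Sk(A)}{\otimes} \Sk(N) \longrightarrow \Sk(M \sqcup_A N)
\]
out of Tambara's relative tensor product is an equivalence of \(k\)-linear categories.
\end{theorem}

\noindent
This theorem is the topological input to Cooke's identification of skein categories with factorisation homology. We know of three earlier approaches to it.
\begin{itemize}
    \item Cooke, building on Yetter \cite{Yet92}, puts a diagram into a special position and cuts it into crossing and non-crossing pieces. Equivalences of diagrams are then reduced to four kinds of move, each of which is checked in the relative tensor product. The enriched version in \cite{KKMP24} uses the same topological argument.
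    \item Kirillov and Tham \cite{KT20} and Runkel, Schweigert and Tham \cite{RST24}, following Walker, use a gluing formula for skein modules of \(3\)-manifolds. It presents the morphism spaces of the glued surface as coends, that is, as those of a horizontal trace. Passing from there to Tambara's product is a further step, which uses duals.
    \item Brown and Ha\"ioun \cite[Theorem~3.10]{BH24} show directly that skein categories compute factorisation homology. Excision can then be recovered from the theorem of Ayala and Francis \cite{AF15} and a comparison of relative tensor products.
\end{itemize}

Our proof uses none of these results. Write \(\Sigma = M \sqcup_A N\) and call the curves \(W_r = C \times \{r\}\), for \(0<r<1\), \emph{walls}. A diagram which stays off a wall is a pair of diagrams, one in \(M\) and one in \(N\), so it gives a morphism of the relative tensor product. The balancing says that the choice of wall is immaterial. To invert \(F\) we therefore need only the following statement.\footnote{This is Theorem~\ref{thm:vankampen} below.}

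\begin{theorem}
\label{thm:introvankampen}
A family of \(k\)-linear functors on the categories \(\Sk(\Sigma \setminus W_r)\) which agree on overlaps extends uniquely to \(\Sk(\Sigma)\).
\end{theorem}

If every time slice of a diagram misses some wall, we can cut the diagram into short pieces and apply the given functors to them. The obstacle is that a slice may cross all the walls, and this has to be prevented throughout every isotopy. We prevent it by \emph{tilting time}: each point of \(\Sigma\) is delayed by an amount which grows from \(0\) to \(3\) across \(A\). A diagram lasts for only one unit of time. So at each moment there is a strip of \(A\) in which the tilted diagram has either not begun or already finished, and in that strip it consists of finitely many vertical strands. The same tilt works for all diagrams at once, and hence for all isotopies.

To our knowledge this use of a tilt is new. The other ingredients are not. Cutting diagrams in time goes back to \cite{Yet92, Coo19}, and our subdivision argument is the classical one for the Seifert--van Kampen theorem \cite{Cro59, Bro67}. The complements of the walls form a Weiss cover, a standard tool in factorisation homology \cite{AF19}. Isotoping a cube away from a cut is a familiar step in gluing formulas for skein modules. Finally, Lemma~\ref{lem:slides} is a form of the contractibility of spaces of little intervals, and Lemma~\ref{lem:cocycle} is a form of the pentagon for the tangles \(\rho\) of \cite{Coo19}.

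\section{Skein Categories}
\label{sec:skein}

Throughout, \(k\) is a commutative ring and \(\V\) is a small strict \(k\)-linear ribbon category. Surfaces are smooth and oriented. They may have boundary, but points, diagrams and cubes are kept in the interior.

\subsection{Definition of a Skein Category}

\begin{defn}
An object of \(\Ribbon(\Sigma)\) is a finite set of framed points of \(\Sigma\), each carrying a sign and an object of \(\V\). A \emph{diagram} from \(x\) to \(y\) is a \(\V\)-coloured ribbon graph in \(\Sigma \times [0,1]\), made of framed directed strands and coupons as in \cite[Chapter~I]{Tur94}, which ends vertically in \(x \times \{0\}\) and \(y \times \{1\}\). A morphism of \(\Ribbon(\Sigma)\) is a \(k\)-linear combination of isotopy classes of diagrams, and composition is stacking.
\end{defn}

Here a framing of a point is a non-zero tangent vector, and a framing of a strand is a nowhere zero section of its normal bundle. A ribbon graph in a cube has a Reshetikhin--Turaev evaluation \(\eval\), which is a morphism of \(\V\) \cite[Theorem~I.2.5]{Tur94}.

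\begin{defn}
A \emph{skein relation} is a linear combination \(\sum_i \mu_i \Gamma_i\) of diagrams for which there is an oriented embedded cube \(Q \subset \Sigma \times [0,1]\) such that
\begin{enumerate}
    \item the \(\Gamma_i\) coincide outside \(Q\);
    \item they meet \(\partial Q\) only in strands transverse to its top and bottom faces;
    \item \(\sum_i \mu_i \eval(\Gamma_i \cap Q) = 0\).
\end{enumerate}
The \emph{skein category} \(\Sk(\Sigma)\) is the quotient of \(\Ribbon(\Sigma)\) by the span of the skein relations.
\end{defn}

Oriented embeddings of surfaces induce functors between skein categories. We shall need no property of \(\eval\).

\subsubsection{Diagrams}

We call the last coordinate \emph{time}, and we prolong diagrams by vertical strands to \(\Sigma \times \R\). A diagram may then occupy any bounded interval of time, since it can be rescaled to \([0,1]\). It is \emph{at rest outside} \(S \subset \R\) if it consists of vertical strands with constant framing during each interval of \(\R \setminus S\). The members of an isotopy are at rest outside a common compact interval. A diagram \emph{lies over} \(U \subset \Sigma\) if it is contained in \(U \times \R\).

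As usual we treat coupons as points. Prolonging the strands by disjoint arcs to the centres of the coupons gives a one-dimensional graph, the \emph{core}. Shrinking the coupons to their centres along these arcs is an isotopy, and it can be performed uniformly in a compact family. So coupons may be taken as small as we please, and statements about where a diagram lies refer to its core.

A time \(t\) is \emph{regular} for a diagram if \(\Sigma \times \{t\}\) contains no coupon and is transverse to the strands. Regular times are dense by Sard's theorem. Cutting at a regular time, and straightening the cut ends, writes the diagram as a composite.

\begin{rmk}
\label{rmk:movingends}
Let \(\Gamma^v\), \(0 \le v \le 1\), be a smooth family of diagrams whose ends are allowed to move. The bottom and top ends trace framed braids \(b\) and \(b'\), and
\[
\Gamma^1 \circ b = b' \circ \Gamma^0,
\]
because the diagrams \(b'|_{[v,1]} \circ \Gamma^v \circ b|_{[0,v]}\) form an isotopy with fixed ends. In particular, an isotopy between two embeddings of surfaces traces a natural isomorphism between the induced functors.
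\end{rmk}

\subsection{Tambara's Relative Tensor Product}

\begin{defn}[{\cite[Section~1]{Tam01}}]
\label{defn:tambara}
Let \((\mathscr{A}, \ast, 1)\) be a monoidal \(k\)-linear category. Let \((\mathscr{M}, \lhd)\) and \((\mathscr{N}, \rhd)\) be right and left \(\mathscr{A}\)-module categories, with associators \(\beta\) and unitors \(\eta\). The \(k\)-linear category \(\mathscr{M} \otimes_{\mathscr{A}} \mathscr{N}\) has the pairs \((m,n)\) as objects. It is generated by the pairs of morphisms \((f,g)\) and by invertible morphisms
\[
\iota_{m,a,n}: (m \lhd a, n) \to (m, a \rhd n).
\]
The relations are that \((f,g)\) is bilinear and functorial, that \(\iota\) is natural in all three variables, and
\begin{align*}
(\Id, \beta_{a,b,n}) \circ \iota_{m,a,b \rhd n} \circ \iota_{m \lhd a,b,n} &= \iota_{m,a \ast b,n} \circ (\beta_{m,a,b}, \Id) && \text{(pentagon)},\\
(\Id, \eta_n) \circ \iota_{m,1,n} &= (\eta_m, \Id) && \text{(triangle)}.
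\end{align*}
\end{defn}

\subsection{Module Structures and the Gluing Functor}

Let \(C\) be a \(1\)-manifold and let \(A = C \times [0,1]\).

\begin{defn}
A \emph{thickened right embedding} of \(C\) into the boundary of \(M\) consists of
\begin{enumerate}
    \item a collar \(C \times (-\epsilon, 1] \subset M\) with \(C \times \{1\} \subset \partial M\);
    \item an embedding \(E_M: M \to M\) whose image misses \(A\);
    \item an isotopy \(\lambda_M\) from \(\Id_M\) to \(E_M\) which is trivial outside the collar.
\end{enumerate}
A \emph{thickened left embedding} into the boundary of \(N\) is the mirror notion, with a collar \(C \times [0, 1+\epsilon) \subset N\) and maps \(E_N\) and \(\lambda_N\).
\end{defn}

Fix such embeddings, and let \(\Sigma = M \sqcup_A N\) be obtained by identifying the two copies of \(A\). We call \(C \times (-\epsilon, 1+\epsilon) \subset \Sigma\) the \emph{neck} and write \((c,u)\) for its coordinates.\footnote{In the interior of \(M\), the image of \(E_M\) contains a neighbourhood of the closure of the complement of the collar, and it misses \(A\). The same holds for \(N\). So, in the interior of \(\Sigma\), the set \(A\) is closed and the neck is a neighbourhood of it.}

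\begin{defn}
Let \(Y\) be one of \(A, M, N, \Sigma\). Let \(X\) be an open subset of one of these, or an ordered disjoint union of such subsets.
\begin{enumerate}
    \item An embedding \(X \to Y\) is \emph{straight} if it is the identity near the complement of the neck and, on the neck, it preserves \(c\) and is increasing in \(u\). This includes placing the summands of \(X\) in order from left to right.
    \item A \emph{slide} in \(\Sk(Y)\) is the braid traced by a motion of framed points in which the points outside the neck are fixed, while each point of the neck stays in the neck and keeps its coordinate \(c\) and the \(C\)-component of its framing.
\end{enumerate}
\end{defn}

Slides form a groupoid, and straight embeddings take slides to slides.

\begin{lem}
\label{lem:slides}
There is at most one slide between two given objects of \(\Sk(Y)\). If \(j_0, j_1: X \to Y\) are straight, there are slides \(j_0(x) \to j_1(x)\), and they are natural in \(x \in \Sk(X)\).
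\end{lem}

\begin{proof}
Points with the same coordinate \(c\) cannot pass one another. So two slides with the same source and target match up the points in the same way. Interpolate linearly between the two motions, in \(u\) and in the framing. No collision occurs, because the order of the points with a given \(c\) is preserved. No framing vanishes, because either its \(C\)-component is non-zero or its \(u\)-component has constant sign. Hence the two braids are isotopic.

For the second claim, linear interpolation in \(u\) is an isotopy from \(j_0\) to \(j_1\) which traces slides, and Remark~\ref{rmk:movingends} applies.
\end{proof}

We take \(\lambda_M\) and \(\lambda_N\) to be isotopies through straight embeddings. Remark~\ref{rmk:general} shows that this loses nothing. The monoidal product \(\ast\) of \(\Sk(A)\) is induced by a straight embedding \(A \sqcup A \to A\), its unit is \(\emptyset\), and the actions are
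\[
m \lhd a = E_M(m) \sqcup a, \qquad a \rhd n = a \sqcup E_N(n).
\]
All associators and unitors are the slides given by Lemma~\ref{lem:slides}. We put
\[
\T = \Sk(M) \otimes_{\Sk(A)} \Sk(N).
\]

\begin{defn}
\label{defn:F}
The \emph{gluing functor} \(F: \T \to \Sk(\Sigma)\) is given by
\[
F(m,n) = E_M(m) \sqcup E_N(n), \qquad F(f,g) = E_M(f) \sqcup E_N(g),
\]
and by sending \(\iota_{m,a,n}\) to the slide \(F(m \lhd a, n) \to F(m, a \rhd n)\).
\end{defn}

The last two objects are the images of \((m,a,n)\) under two straight embeddings \(M \sqcup A \sqcup N \to \Sigma\), so this slide exists and is natural. The pentagon and the triangle become equations between slides with the same source and target, so they hold. Thus \(F\) is well defined. It is the functor of \cite{Coo19}, where the slides are written out in terms of \(\lambda_M\) and \(\lambda_N\).

\begin{rmk}
\label{rmk:general}
In \cite{Coo19} the pair \((E', \lambda')\) in a thickened embedding need not be straight. Given such a pair for \(M\), choose a straight pair \((E, \lambda)\) by flowing along \(-\partial_u\), cut off outside a neighbourhood of \(A\). The inclusion \(M \setminus A \subset M\) induces an equivalence of skein categories, with inverse \(E\). So the isomorphism \(E'(m) \to m \to E(m)\), traced by \(\lambda'\) backwards and then by \(\lambda\), lifts uniquely to a natural isomorphism \(\psi_m\) in \(\Sk(M \setminus A)\).

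The associator, the unitor and \(F(\iota)\) are built from slides and traces of \(\lambda'\). By construction, \(\psi\) converts each trace of \(\lambda'\) into the slide traced by \(\lambda\). Hence \(\psi_m \sqcup \Id_a\) identifies the two module structures. After doing the same for \(N\), the isomorphism \(\psi_m \sqcup \psi_n\) identifies the two gluing functors.
\end{rmk}

\subsubsection{Calculating up to Slides}

A slide in \(\T\) means a pair of slides. For morphisms of \(\T\) or of \(\Sk(\Sigma)\), write \(f \approx f'\) if \(f'\) is obtained from \(f\) by composing with slides on both sides. The only slide from an object to itself is the identity, which gives the following rules.
\begin{enumerate}
    \item[(S1)] If \(f \approx f'\), and they have the same source and the same target, then \(f = f'\).
    \item[(S2)] If \(f \approx f'\) and \(g \approx g'\), and both composites are defined, then \(g \circ f \approx g' \circ f'\).
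    \item[(S3)] Let \(\Phi\) be a \(k\)-linear endofunctor with a slide \(\Phi(x) \to x\) for every \(x\). If \(\Phi(f) \approx f\) for all \(f\) in a set of generators, then \(\Phi \cong \Id\).
\end{enumerate}
For (S3), note that the naturality square of each generator commutes by (S1).

By naturality, \(\iota_{m,a,n}\) is unchanged up to \(\approx\) when \(m\), \(a\) or \(n\) is moved by a slide. The pentagon and the triangle read
\begin{equation}
\label{eq:pentagon}
\iota_{m,a,b \rhd n} \circ \iota_{m \lhd a,b,n} \approx \iota_{m,a \ast b,n}, \qquad \iota_{m,\emptyset,n} \approx \Id_{(m,n)}.
\end{equation}

\section{Excision of Skein Categories}

In this section we prove the main theorem.

\begin{thm}[Excision of Skein Categories]
\label{thm:excision}
For any thickened right and left embeddings of a \(1\)-manifold \(C\) into the boundaries of \(M\) and \(N\), the gluing functor
\[
F: \Sk(M) \underset{\Sk(A)}{\otimes} \Sk(N) \longrightarrow \Sk(M \sqcup_A N)
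\]
is an equivalence of \(k\)-linear categories.
\end{thm}

For \(r \in (0,1)\), let \(W_r = C \times \{r\}\) be the \emph{wall} at \(r\), and let \(U_r = \Sigma \setminus W_r\). The walls are closed and disjoint. In particular, a finite set meets only finitely many of them.

\subsection{Tilting Diagrams}

\begin{defn}
A diagram \(\Gamma\) is \emph{sliceable} if for every \(t \in \R\) it misses \(W_r \times \{t\}\) for some \(r\). A \emph{slicing} of \(\Gamma\) consists of regular times \(t_0 < \dots < t_\ell\) and numbers \(r_1, \dots, r_\ell \in (0,1)\) such that \(\Gamma\) is at rest outside \([t_0, t_\ell]\) and the piece \(\Gamma_i\) between times \(t_{i-1}\) and \(t_i\) lies over \(U_{r_i}\).
\end{defn}

If \(\Gamma\) misses \(W_r \times \{t\}\), then by compactness it misses \(W_r\) at all times near \(t\). So any sufficiently fine subdivision by regular times gives a slicing of a sliceable diagram.

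Choose a smooth function \(\varphi: [0,1] \to [0,3]\) equal to \(0\) near \(0\) and to \(3\) near \(1\). Regard it as a function on \(\Sigma\) which is \(\varphi(u)\) on \(A\), \(0\) on \(M \setminus A\) and \(3\) on \(N \setminus A\).

\begin{defn}
The \emph{tilt} is the diffeomorphism \(\tau(p,t) = (p, t + \varphi(p))\) of \(\Sigma \times \R\).
\end{defn}

The tilt maps each framed vertical line to itself. So \(\tau\Gamma\) is a diagram with the same source and target as \(\Gamma\). The maps \((p,t) \mapsto (p, t + v\varphi(p))\), \(0 \le v \le 1\), give an isotopy from \(\Gamma\) to \(\tau\Gamma\), which lies over \(U_r\) if \(\Gamma\) does.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.1, yscale=0.65]
\fill[gray!25] (-1.5,0) -- (0,0) -- (4,3) -- (5.5,3) -- (5.5,4) -- (4,4) -- (0,1) -- (-1.5,1) -- cycle;
\draw[dotted] (0,-0.4) -- (0,4.4);
\draw[dotted] (4,-0.4) -- (4,4.4);
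\draw[dashed] (-1.5,1.7) -- (5.5,1.7) node[right] {\(\Sigma \times \{t\}\)};
\node at (3.2,1.7) {\(\bullet\)};
\node[below] at (3.1,1.6) {\(W_r \times \{t\}\)};
\node at (-0.8,-0.8) {\(M \setminus A\)};
\node at (2,-0.8) {\(A\)};
\node at (4.8,-0.8) {\(N \setminus A\)};
\end{tikzpicture}
\caption{A tilted diagram has only vertical strands outside the shaded band, and no time slice stays inside the band all the way across \(A\).}
\end{figure}

\begin{lem}
\label{lem:tilt}
Let \(S\) be a finite union of compact intervals of total length less than \(3\). If \(\Gamma\) is at rest outside \(S\), then \(\tau\Gamma\) is sliceable.
\end{lem}

\begin{proof}
Fix \(t\). The diagram \(\tau\Gamma\) meets \(W_r \times \{t\}\) exactly when \(\Gamma\) meets \(W_r \times \{t - \varphi(r)\}\). As \(r\) varies, \(t - \varphi(r)\) sweeps out an interval of length \(3\), so it lies outside \(S\) for a non-empty open set of \(r\). At times outside \(S\), the diagram \(\Gamma\) lies over a finite subset of \(\Sigma\), which rules out only finitely many of these \(r\).
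\end{proof}

\subsection{A Seifert--van Kampen Theorem}

\begin{thm}
\label{thm:vankampen}
The \(k\)-linear category \(\Sk(\Sigma)\) is generated by the diagrams which lie over some \(U_r\). Let \(G_r: \Sk(U_r) \to \mathscr{D}\), for \(r \in (0,1)\), be \(k\)-linear functors such that \(G_r\) and \(G_s\) have the same restriction to \(\Sk(U_r \cap U_s)\) for all \(r\) and \(s\). Then there is a unique \(k\)-linear functor \(G: \Sk(\Sigma) \to \mathscr{D}\) which restricts to every \(G_r\).
\end{thm}

\begin{proof}
A diagram \(\Gamma\) in \(\Sigma \times [0,1]\) is isotopic to \(\tau\Gamma\), which has a slicing by Lemma~\ref{lem:tilt}. This proves the first claim and the uniqueness of \(G\).

\paragraph{Definition of \(G\).}
Each object \(x\) lies in some \(U_r\), and \(G(x) := G_r(x)\) does not depend on \(r\). For a diagram \(\Gamma\) with a slicing, put
\[
H(\Gamma) = G_{r_\ell}(\Gamma_\ell) \circ \dots \circ G_{r_1}(\Gamma_1).
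\]
Adding a regular time does not change this, because the \(G_r\) are functors. Choosing a different wall for a piece does not change it, because they agree on overlaps. Any two slicings can be refined to have the same times, so \(H(\Gamma)\) is independent of the slicing. For a diagram \(\Gamma\) in \(\Sigma \times [0,1]\), we define
\[
G(\Gamma) = H(\tau\Gamma).
\]
If \(\Gamma\) lies over \(U_r\), then \(\tau\Gamma\) has a slicing with a single piece, so \(G(\Gamma) = G_r(\tau\Gamma) = G_r(\Gamma)\). In particular, \(G\) preserves identities.

\paragraph{\(G\) is isotopy invariant.}
By Lemma~\ref{lem:tilt}, an isotopy in \(\Sigma \times [0,1]\) tilts to an isotopy through sliceable diagrams. So it suffices to show that \(H\) is locally constant along any isotopy \(\Gamma^v\) through sliceable diagrams.

Fix \(v_0\) and a slicing of \(\Gamma^{v_0}\) such that the whole isotopy is at rest outside \([t_0, t_\ell]\). Regularity of a time and avoidance of a wall are open conditions, so the same data slice \(\Gamma^v\) for all \(v\) in an interval around \(v_0\). As the parameter runs from \(v_0\) to \(v\), the slice at time \(t_i\) traces a braid \(b_i\). The braids \(b_0\) and \(b_\ell\) are identities, and each other \(b_i\) lies over \(U_{r_i} \cap U_{r_{i+1}}\), so that \(G_{r_i}(b_i) = G_{r_{i+1}}(b_i)\). By Remark~\ref{rmk:movingends},
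\[
\Gamma^v_i = b_i \circ \Gamma^{v_0}_i \circ b_{i-1}^{-1} \quad \text{in } \Sk(U_{r_i}).
\]
The braids therefore cancel in the product defining \(H(\Gamma^v)\), leaving \(H(\Gamma^{v_0})\).

\paragraph{\(G\) preserves composition.}
Let \(\Delta\) be the diagram which performs \(\Gamma\) during \([0,1]\) and \(\Gamma'\) during \([5,6]\). It is isotopic to \(\Gamma' \circ \Gamma\) through diagrams which are at rest outside two intervals of length at most \(1\). By Lemma~\ref{lem:tilt} and the previous step, \(G(\Gamma' \circ \Gamma) = H(\tau\Delta)\). Now \(\tau\Delta\) consists of \(\tau\Gamma\) during \([0,4]\) and a translate of \(\tau\Gamma'\) during \([5,9]\). Concatenating slicings gives \(H(\tau\Delta) = G(\Gamma') \circ G(\Gamma)\). Thus \(G\) extends linearly to a functor on \(\Ribbon(\Sigma)\).

\paragraph{\(G\) kills the skein relations.}
Let \(\sum_i \mu_i \Gamma_i\) be a skein relation with cube \(Q\) and source \(x\). By isotopy invariance, we may apply a compactly supported ambient isotopy of \(\Sigma \times \R\) to \(Q\) and all the \(\Gamma_i\) together.

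First shrink \(Q\) until it lies over an open disc \(D\) so small that \(D\) misses infinitely many walls. Choose a wall \(W_r\) missing \(D \cup x\), and a time \(t\) before which all the \(\Gamma_i\) are at rest. Next push \(Q\) vertically down to times before \(t-1\), by an isotopy supported in \(D \times \R\). Before time \(t\), all the diagrams now lie over \(D \cup x \subset U_r\).

Cutting at a regular time in \((t-1,t)\) gives \(\Gamma_i = \Gamma' \circ \Gamma_i''\), where \(\Gamma'\) does not depend on \(i\) and \(\sum_i \mu_i \Gamma''_i\) is a skein relation of \(U_r\). Hence
\[
\sum_i \mu_i G(\Gamma_i) = G(\Gamma') \circ G_r\Big(\sum_i \mu_i \Gamma_i''\Big) = 0,
\]
and \(G\) descends to \(\Sk(\Sigma)\).
\end{proof}

\subsection{Proof of Excision}

The surface \(U_r\) is the disjoint union of a left part, contained in \(M\), and a right part, contained in \(N\). Every cube lies over one of the two parts. So splitting objects and diagrams into their left and right parts defines a \(k\)-linear functor
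\[
P_r: \Sk(U_r) \to \T.
\]

\begin{defn}
Let \(r<s\). Write an object of \(\Sk(U_r \cap U_s)\) as \(x = m \sqcup a \sqcup n\), where \(a\) is the part between the two walls. Define \(\theta_{r,s}(x): P_s(x) \to P_r(x)\) to be the composite
\[
(m \sqcup a, n) \xrightarrow{\text{slide}} (m \lhd a, n) \xrightarrow{\iota_{m,a,n}} (m, a \rhd n) \xrightarrow{\text{slide}} (m, a \sqcup n).
\]
Put \(\theta_{s,r} = \theta_{r,s}^{-1}\) and \(\theta_{r,r} = \Id\).
\end{defn}

By Lemma~\ref{lem:slides} and the naturality of \(\iota\), each \(\theta_{r,s}\) is a natural isomorphism of functors on \(\Sk(U_r \cap U_s)\).

\begin{lem}
\label{lem:cocycle}
If \(x\) misses \(W_q\), \(W_r\) and \(W_s\), then \(\theta_{q,r}(x) \circ \theta_{r,s}(x) = \theta_{q,s}(x)\). If \(x\) misses \(A\), then every \(\theta_{r,s}(x)\) is the identity.
\end{lem}

\begin{proof}
It is enough to treat \(q<r<s\). The three walls divide \(x\) as \(m \sqcup a \sqcup b \sqcup n\), and
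\[
\theta_{q,r}(x) \approx \iota_{m,a,b \sqcup n} \approx \iota_{m,a,b \rhd n}, \qquad
\theta_{r,s}(x) \approx \iota_{m \sqcup a,b,n} \approx \iota_{m \lhd a,b,n}.
\]
By (S2) and the pentagon in \eqref{eq:pentagon},
\[
\theta_{q,r}(x) \circ \theta_{r,s}(x) \approx \iota_{m,a \ast b,n} \approx \iota_{m,a \sqcup b,n} \approx \theta_{q,s}(x),
\]
and (S1) gives equality. The second claim follows from the triangle in \eqref{eq:pentagon} and (S1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:excision}]
We construct an inverse \(G\) of \(F\).

\paragraph{Definition of \(G\).}
For each object \(x\) of \(\Sk(\Sigma)\), choose a wall \(W_{w(x)}\) which misses it. Define \(G_r: \Sk(U_r) \to \T\) on objects and on morphisms \(f: x \to y\) by
\[
G_r(x) = P_{w(x)}(x), \qquad G_r(f) = \theta_{w(y),r}(y) \circ P_r(f) \circ \theta_{r,w(x)}(x).
\]
These functors agree on overlaps, by the naturality of \(\theta\) and Lemma~\ref{lem:cocycle}. By Theorem~\ref{thm:vankampen} they extend to \(G: \Sk(\Sigma) \to \T\).

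\paragraph{\(FG\) is isomorphic to the identity.}
The functor \(FP_r\) is induced by the straight embedding \(U_r \to \Sigma\) which is \(E_M\) on the left part and \(E_N\) on the right part. Compare it with the inclusion using Lemma~\ref{lem:slides}. This gives slides \(FG(x) \to x\), and shows that \(FP_r(f) \approx f\) for every diagram \(f\) over \(U_r\). Since \(F\) takes each \(\theta\) to a slide,
\[
FG(f) \approx FP_r(f) \approx f.
\]
Such diagrams generate \(\Sk(\Sigma)\) by Theorem~\ref{thm:vankampen}, so \(FG \cong \Id\) by (S3).

\paragraph{\(GF\) is isomorphic to the identity.}
The object \(F(m,n)\) misses \(A\), so every \(\theta\) is the identity on it. Hence \(GF(m,n) = (E_M(m), E_N(n))\), which has a slide to \((m,n)\), and
\[
GF(f,g) = (E_M(f), E_N(g)) \approx (f,g).
\]
It remains to treat the generator \(\iota_{m,a,n}\). Choose \(q<s\) such that \(a\) lies strictly between \(W_q\) and \(W_s\), and let
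\[
z = E_M(m) \sqcup a \sqcup E_N(n).
\]
The slide \(F(\iota_{m,a,n})\) factors as \(\alpha' \circ \alpha\), where
\[
\alpha: F(m \lhd a, n) \to z, \qquad \alpha': z \to F(m, a \rhd n)
\]
are the slides which move each point linearly in \(u\). The slide \(\alpha\) undoes \(E_M\) on \(m \lhd a\), so it lies over \(U_s\). The slide \(\alpha'\) applies \(E_N\) to \(a \rhd n\), so it lies over \(U_q\). Using Lemma~\ref{lem:cocycle}, and the fact that \(P_s(\alpha)\) and \(P_q(\alpha')\) are slides, we obtain
\[
GF(\iota_{m,a,n}) = G_q(\alpha') \circ G_s(\alpha) = P_q(\alpha') \circ \theta_{q,s}(z) \circ P_s(\alpha) \approx \iota_{E_M(m),a,E_N(n)} \approx \iota_{m,a,n}.
\]
So \(GF \cong \Id\) by (S3), and \(F\) is an equivalence.
\end{proof}

\end{document}
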